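# Certification Design with Optimal Query Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a certifier who sells quality certificates to producers in a competitive market. Haupt, Immorlica and Lucier reduced the certifier's problem to non-linear pricing, and solved it to additive error $\epsilon$ in time polynomial in $1/\epsilon$ and in a bound $\lambda$ on marginal values. We show that the deterministic query complexity of this task is $\Theta(\epsilon^{-2}+\epsilon^{-1}\log\log\lambda)$, and give an algorithm that runs within this bound. The algorithm also yields a multiplicative $(1-\epsilon)$-approximation and accommodates a limit on the number of certificates. Finally, we determine exactly how much revenue a limit of $k$ certificates can cost. The answer is the reciprocal of the uniform renewal function at $k$, namely $1/e,\ 1/(e^2-e),\dots$

## 1 Introduction

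The buyer of a carbon credit cannot inspect the forest behind it, and relies on a grade issued by a third party. A certifier who operates for profit must decide which grades to offer and what to charge for each. These decisions interact, since each new grade draws customers away from its neighbors.

Haupt, Immorlica and Lucier (2023), henceforth HIL, model this problem with a competitive downstream market. Their main result (Theorem 4.7) assumes that values are at most $1$ and marginal values at most $\lambda$. It finds a menu within $\lambda\epsilon$ of the optimal revenue in polynomial time, and the accounting in its proof gives order $\epsilon^{-9}$ steps for error $O(\lambda\epsilon)$. The guarantee deteriorates when consumers are very sensitive to quality, or when the optimal revenue is small.

How much must a certifier learn about the market to design a nearly optimal menu? We count evaluations of the participants' values and costs. For additive error $\epsilon$, a deterministic algorithm needs
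$$\Theta\big(\epsilon^{-2}+\epsilon^{-1}\log\log\lambda\big)$$
evaluations, and the same amount of time suffices. The dependence on $\lambda$ is thus doubly logarithmic, and it cannot be removed.

Our algorithm also earns a $1-\epsilon$ *fraction* of the optimal revenue $\mathrm{OPT}$, net of verification costs, in time polynomial in $1/\epsilon$, $\log(1/\mathrm{OPT})$ and $\log\log\lambda$. Its leading term as $\epsilon\to0$ is $\epsilon^{-2}\log^2(2/\mathrm{OPT})$, which is again optimal. If the menu is limited to $k\le1/\epsilon$ certificates and $\lambda$ is fixed, the query complexity of additive error $\epsilon$ falls to $k/\epsilon$, up to logarithmic factors.

The gain comes from never rounding prices. We describe a menu by its qualities and by the marginal buyer of each, and then compute prices exactly. In this description rounding errors are averaged over the buyers, so they do not accumulate along the menu.

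We also find the exact worst-case cost of a short menu. Restricting to $k$ certificates loses at most $1/U(k)$, where $U(k)$ is the expected number of independent uniform $[0,1]$ variables needed for their sum to exceed $k$. This is sharp for every $k$.

Two questions remain open. Our $\epsilon^{-1}\log\log\lambda$ lower bound holds for randomized algorithms, but we prove the $\epsilon^{-2}$ bound only for deterministic ones. And under a cardinality limit our query bound is nearly tight, but we do not know the optimal running time.

### 1.1 Related Literature

The closest work is HIL, whose model and reduction we use. Writing revenue as a sum over quality increments is classical in screening (Mussa and Rosen 1978; Maskin and Riley 1984), and underlies the demand-profile method of Wilson (1993). Lemma 3.1 is a version of this representation that needs no smoothness. Chade et al. (2026) give conditions under which the increments can be optimized separately. We assume no such conditions.

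Liu, Ma and Xiao (2026) study a two-sided platform with values linear in quality and multiplicatively separable costs. Given a profit oracle, they compute a $k$-item menu whose loss against the unrestricted optimum is at most $\bar q\,\mathbb E[\theta]/k+\epsilon$, where $\bar q$ is the top quality and $\theta$ is a consumer's marginal value. We allow general single-crossing preferences and compete with the best $k$-item menu.

In the canonical smooth model, $k$ items lose $O(1/k^2)$ (Bergemann, Yeh and Zhang 2021). In the present model HIL (Lemma 4.8) prove $O(1/k)$ by keeping the cheapest item above each of several price thresholds. We use their construction with optimally randomized thresholds. For $k=1$, our distribution and the constant $1/e$ are those of minimax-regret pricing (Bergemann and Schlag 2008).

Hiding bumps between query points is a standard lower-bound device (Traub, Wasilkowski and Woźniakowski 1988). Our problem reduces to finding a longest monotone path in a grid. For the grids arising from edit distance, Mao and Rubinstein (2026) beat quadratic time by sampling, so the restriction to deterministic algorithms may matter.

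### 1.2 Outline

Section 2 gives the model, and Section 3 describes menus by their marginal buyers. The algorithm is in Section 4 and the lower bounds are in Section 5. Section 6 treats short menus.

## 2 Model

**Market.** A consumer of type $\phi\sim F$ has value $f(q;\phi)\le1$ for quality $q\in[0,1]$. A producer of type $\psi\sim G$ has cost $g(q;\psi)$. Both functions are non-decreasing in $q$ and vanish at $0$, with $f$ concave and $g$ convex. Higher types have strictly larger increments of value and strictly smaller increments of cost. The distributions are atomless with compact support. The certifier posts quality thresholds with prices, and pays $c\ge0$ for each good it verifies.

**The pricing problem.** HIL (Corollary 3.4 and Proposition 4.1) show that producers and consumers of equal rank trade in equilibrium, and that each pair picks the certificate maximizing its gains from trade less the price. The certifier therefore faces a single buyer with type $s$ uniform on $[0,1]$ and valuation
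$$v(q;s)=f\big(q;F^{-1}(1-s)\big)-g\big(q;G^{-1}(1-s)\big).$$
Here $s$ is the mass of pairs ranked above the given one, so **small $s$ is a high type**. We use only the following properties.

- **(A1)** $v(0;s)=0$ and $v(q;s)\le1$.
- **(A2)** For $q<q'$, the increment $v(q';s)-v(q;s)$ is non-increasing in $s$.
- **(A3)** $v(\cdot\,;s)$ is concave.
- **(A4)** $v(q;0)\le\lambda q$ for a given $\lambda\ge4$.

Property (A4) follows from Assumption 4.6 of HIL. Valuations need not be monotone in $q$, but (A3) gives
$$a<b\ \text{ and }\ v(a;s)<v(b;s)\quad\Longrightarrow\quad v(\cdot\,;s)\text{ is non-decreasing on }[0,a].\tag{1}$$

**Menus.** A menu is a set of items $(q,p)$ with $q>0$. The outside option $(0,0)$ is always available and is not counted. An item's *net price* is $t=p-c$, and the outside option has net price $0$. With $u(q;s)=v(q;s)-c\,\mathbf 1\{q>0\}$, the buyer's utility is $u(q;s)-t$.

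Ties go to the higher net price and then to the higher quality. Under HIL's strict single crossing, this rule affects only a null set of types. An infinite menu must leave every type with a well-defined choice. We write $\mathrm{Rev}(M)$ for the expected net payment, $\mathrm{OPT}_k$ for its supremum over menus of at most $k$ items, and $\mathrm{OPT}=\mathrm{OPT}_\infty$ for its supremum over all menus.

**Computation.** A *query* returns $v(q;s)$ at a chosen point. It takes one evaluation each of $f$, $g$, $F^{-1}$ and $G^{-1}$. Real arithmetic, including powers and logarithms, has unit cost. Algorithms output finite menus.

## 3 Menu Characterization

In this section we replace menus by objects that are easier to round.

### 3.1 Menus as Chains

A *chain* $C$ of length $m$ is a sequence $(q_i,s_i)_{i=1}^m$ with
$$0=q_0\le q_1\le\dots\le q_m\le1,\qquad 1\ge s_1\ge\dots\ge s_m\ge s_{m+1}=0.$$
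One should think of $s_i$ as the marginal buyer of $q_i$. Put $\Delta_i=u(q_i;s_i)-u(q_{i-1};s_i)$ and $t_i=\Delta_1+\dots+\Delta_i$. The *value* of $C$ is
$$R(C)=\sum_i s_i\Delta_i=\sum_i(s_i-s_{i+1})\,t_i.$$
By (A2) and telescoping, $t_i\le u(q_i;s_i)\le1$.

**Lemma 3.1.** *Assume (A1) and (A2). The menu $\{(q_i,t_i+c):q_i>0\}$ has revenue at least $R(C)$. For every $k\le\infty$, $\mathrm{OPT}_k$ is the supremum of $R$ over finite chains of length at most $k$.*

*Proof.* Number the outside option $0$. By (A2), a type $s\in(s_{i+1},s_i]$ weakly prefers item $j$ to item $j-1$ when $j\le i$, and has the reverse weak preference when $j>i$. So item $i$ is optimal for her, and her net payment is at least $t_i$. Likewise, types $s>s_1$ pay at least $0$. This proves the first claim.

Now take any menu. The chosen quality is non-increasing in $s$. Otherwise (A2) would make two types indifferent between the same two items, and they would be breaking the tie differently. Let $t(s)$ be the net payment of type $s$. Given types $s_1\ge\dots\ge s_m$, form a chain from the qualities they choose. Optimality of those choices gives $\Delta_i\ge t(s_i)-t(s_{i-1})$, where $t(s_0)=0$. Hence
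$$R(C)\ge\sum_i(s_i-s_{i+1})\,t(s_i).$$

For a finite menu, take one type from the interval of buyers of each item that is sold with positive probability. As these types approach the right ends of their intervals, the sum tends to the revenue.

For an arbitrary menu, take $s_i=(m-i+\xi)/m$ with $\xi$ uniform on $[0,1]$. Since $t\le1$, the sum is at least $\frac1m\sum_it(s_i)-\frac1m$. The expectation of this is the revenue less $1/m$. Let $m\to\infty$. ∎

### 3.2 Lowering Qualities

The next lemma explains why rounding errors do not accumulate.

**Lemma 3.2.** *Assume (A1) and (A2). If a chain $C'$ has the same types as $C$ and has qualities $q_i'\le q_i$, then*
$$R(C)-R(C')\le\sum_i(s_i-s_{i+1})\big(u(q_i;s_i)-u(q_i';s_i)\big).$$

*Proof.* Let $e_i(s)=u(q_i;s)-u(q_i';s)$. The left side equals $\sum_i[s_ie_i(s_i)-s_{i+1}e_i(s_{i+1})]$, and $e_i(s_{i+1})\ge e_i(s_i)$ by (A2). ∎

Call a chain *positive* if every $\Delta_i>0$. Call it *normal* if, in addition, $v(\cdot\,;s_i)$ is non-decreasing on $[0,q_i]$ for every $i$.

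**Lemma 3.3.** *The supremum in Lemma 3.1 may be restricted to positive chains. Under (A1)–(A4) it may be restricted to normal chains.*

*Proof.* If $\Delta_i\le0$, lower $q_i$ to $q_{i-1}$. By Lemma 3.2 the value does not fall, and pair $i$ can then be deleted. Repeating this yields a positive chain, possibly empty.

Suppose next that $v(\cdot\,;s_i)$ fails to be non-decreasing on $[0,q_i]$. Lower $q_i$ to a point $q'$ such that $v(\cdot\,;s_i)$ is non-decreasing on $[0,q']$ and $v(q';s_i)\ge v(q_i;s_i)$. A maximizer on $[0,q_i]$ will do. If there is none, then the function jumps down at $q_i=1$, and a point close to $1$ will do.

By (1) and $\Delta_i>0$, we have $q'>q_{i-1}$. The increment $\Delta_i$ does not fall. Nor does $\Delta_{i+1}$, since (1) shows that $v(\cdot\,;s_{i+1})$ is non-decreasing on $[0,q_i]$. Do this for each $i$. ∎

## 4 Revenue-Optimal Certification

### 4.1 A Quadratic-Time Approximation Scheme

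One theorem gives both the additive and the multiplicative guarantee. For $\epsilon\in(0,\frac12]$ and $H\ge2$, set
$$L=\lceil\log_2H\rceil+1,\qquad n=\lceil16/\epsilon\rceil,\qquad K=nL,\qquad \Lambda=\log(KH)+\log\log\lambda.$$

**Theorem 4.1.** *Assume (A1)–(A4) and let $1\le k\le\infty$. A deterministic algorithm finds a chain of length at most $\min\{k,K\}$ whose value, and hence the revenue of its menu, is at least*
$$\mathrm{OPT}_k-\epsilon\max\{\mathrm{OPT}_k,\,1/H\}.$$
*It makes $O\big(K\min\{K,\,k\log^3K\}+KL\Lambda\big)$ queries. Its running time is $O(K^2+KL\Lambda)$ if $k\ge K$, and at most $k$ times this bound otherwise.*

**Corollary 4.2.**

*(a) Revenue $\mathrm{OPT}_k-\epsilon$ can be achieved with $O(\epsilon^{-2}+\epsilon^{-1}\log\log\lambda)$ queries, and also with $O(k\epsilon^{-1}\log^3(1/\epsilon)+\epsilon^{-1}\log\log\lambda)$ queries.*

*(b) Suppose $\mathrm{OPT}_k>0$, and let $L_*=\log(2/\mathrm{OPT}_k)$. Without knowledge of $L_*$, revenue $(1-\epsilon)\mathrm{OPT}_k$ can be achieved with $O\big(\epsilon^{-1}L_*^2(\epsilon^{-1}+L_*+\log\log\lambda)\big)$ queries.*

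*For $k=\infty$, the first bound in (a) and the bound in (b) also bound the running time.*

*Proof.* For (a), take $H=2$. For (b), try $H=2,4,16,256,\dots$ until the chain found has value at least $1/H$. At that point $\mathrm{OPT}_k\ge1/H$, so the guarantee is multiplicative. The process stops at the latest when $H\ge2/\mathrm{OPT}_k$, and the cost bounds grow geometrically. ∎

The proof of the theorem splits the types into $L$ classes and gives each class its own grid of qualities. To move between grids we must allow gaps between consecutive increments. Let $w=\max\{v,c\}$, and define the *gain* of type $s$ on an interval $I=[a,b]$ by
$$d(I;s)=\big(w(b;s)-w(a;s)\big)^+=\big(\min\{v(b;s)-v(a;s),\ v(b;s)-c\}\big)^+.$$
By (A2), the gain is non-increasing in $s$. It is subadditive in $I$, and it is additive on any range where $v(\cdot\,;s)$ is non-decreasing.

A *packing* is a finite sequence of pairs $(I_i,s_i)$ in which the intervals have disjoint interiors and run from left to right, and the $s_i$ are non-increasing. Its value is $\sum_is_i\,d(I_i;s_i)$.

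**Lemma 4.3.** *A packing with $m$ distinct types yields a chain of length at most $m$ and of at least the same value.*

*Proof.* Discard the intervals of zero gain. Write the rest as $[a_i,b_i]$ and consider the chain $(b_i,s_i)$. We have $\Delta_1=v(b_1;s_1)-c\ge d(I_1;s_1)$. For $i>1$, (1) gives $v(b_{i-1};s_i)\le v(a_i;s_i)$, so $\Delta_i\ge d(I_i;s_i)$. Consecutive pairs of equal type telescope into one. ∎

We next build the grids. A *cell* of a grid is the interval between two consecutive points. Put $\sigma=2^{-(L-1)}\le1/H$.

**Lemma 4.4.** *Given a type $r$, one can compute in time $O(K\Lambda)$ a number $W\in[0,1]$ with $rW\le\mathrm{OPT}_1$, and a grid of at most $2K+3$ points including $0$ and $1$, with the following property. If $I_1,I_2,\dots$ have disjoint interiors and lie in one cell, and $s_1,s_2,\dots\ge r$, then*
$$\sum_id(I_i;s_i)\le\eta:=(W+\sigma)/K.$$

*Proof.* Write $v$ and $w$ for the functions of type $r$, and let $\hat w(x)=\sup_{y\le x}w(y)$. If $d([a,b];r)>0$, then (1) gives $\hat w(a)=w(a)$. Hence $d([a,b];s)\le\hat w(b)-\hat w(a)$ for all $s\ge r$. It suffices to make $\hat w$ grow by at most $\eta$ on each cell.

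Let $\delta=\sigma/K$, and let $X$ consist of $0$ and the points $(1-\delta)^j$ for $0\le j\le\lceil\delta^{-1}\ln(\lambda/\delta)\rceil$. A binary search in $X$ takes $O(\Lambda)$ steps. If $x<x'$ are consecutive in $X$, then
$$w(y)\le w(x)+\delta\qquad\text{for all }y\in[x,x'].\tag{2}$$
For $x=0$ this follows from (A4). For $x>0$ it is trivial if $v(y)\le0$, and otherwise concavity gives $v(x)\ge(1-\delta)v(y)\ge v(y)-\delta$.

By concavity, binary search finds the least maximizer $x^*$ of $v$ on $X$, and $w$ is non-decreasing on $X\cap[0,x^*]$. Set $W=w(x^*)-c$. If $W>0$, the chain $(x^*,r)$ has value $rW$, so $rW\le\mathrm{OPT}_1$.

For $i=1,\dots,K$, find the first point of $X\cap[0,x^*]$ at which $w$ reaches the level $c+iW/K$. The grid consists of these points, their predecessors in $X$, and the points $0$, $x^*$ and $1$.

By (2), $\hat w$ grows by at most $\delta$ on $[x^*,1]$, and on any cell whose ends are consecutive in $X$. For any other cell $[a,b]$, no level lies in $(w(a),w(b)]$. Hence $\hat w(b)\le w(b)+\delta\le w(a)+W/K+\delta\le\hat w(a)+\eta$. ∎

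The *classes* are $S_j=[2^{-j-1},2^{-j})$ for $0\le j\le L-2$, with the point $1$ added to $S_0$, and $S_{L-1}=[0,\sigma)$. Let $r_j$ be the left end of $S_j$. The $K$ *grid types* are the points $r_j+i|S_j|/n$ for $0\le i<n$.

Apply Lemma 4.4 to each $r_j$, obtaining a grid $Q_j$ and a number $\eta_j$. With $Z=\mathrm{OPT}_k+\sigma$, we have
$$2^{-j}\eta_j\le2Z/K.\tag{3}$$
For $j\le L-2$ this follows from $2^{-j}=2r_j$ and $r_jW\le\mathrm{OPT}_1$. For the last class it follows from $2^{-j}=\sigma$ and $W\le1$.

Arrange the cells of each $Q_j$, in order, as the leaves of a binary tree with at most $D=1+\lceil\log_2(2K+2)\rceil$ levels. A *block* is the union of the cells below a node. Any run of consecutive cells splits into at most $2D$ blocks. A *grid packing* is a packing that uses only grid types, and pairs each with blocks of its own class.

**Lemma 4.5.** *For every normal chain $C$ of length at most $k$, there is a grid packing of value at least $R(C)-7Z/n$ with at most $k$ distinct types and at most $2D$ blocks per type.*

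*Proof.* Round each $s_i$ down to a grid type. It falls by at most $(s_i+\sigma)/n$, while $\Delta_i$ can only grow. Since $\sum_i\Delta_i\le1$, the value falls by at most $(R(C)+\sigma)/n\le Z/n$. The chain stays normal by (A2), and we keep the same notation for it.

Let $I_i=[q_{i-1},q_i]$. Then $\Delta_i=d(I_i;s_i)$. This is immediate for $i=1$, and for $i>1$ it holds because $v(q_{i-1};s_i)-c\ge t_{i-1}>0$. Moreover, $d(\cdot\,;s_i)$ is additive on $[0,q_i]$.

Fix a class $j$. The intervals $I_i$ with $s_i\in S_j$ form one interval $T_j$. Their contribution to the value splits over the cells $J$ of $Q_j$, with $J$ contributing
$$\sum_{i:\,s_i\in S_j}s_i\,d(J\cap I_i;s_i)\le2^{-j}\eta_j.$$
Intersections of length zero are ignored throughout. At most two cells meet $T_j$ without lying inside it, and we discard them.

If a cell $J\subseteq T_j$ meets $I_a,\dots,I_b$, give it the type $s_b$. Since $J\subseteq[0,q_b]$,
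$$s_b\,d(J;s_b)=s_b\sum_{i=a}^bd(J\cap I_i;s_b)\ \ge\ \sum_{i=a}^bs_i\,d(J\cap I_i;s_i)-(s_a-s_b)\eta_j.$$
Over all cells in $T_j$, the differences $s_a-s_b$ sum to at most $2^{-j}$. So class $j$ loses at most $3\cdot2^{-j}\eta_j$. By (3), the $L$ classes together lose at most $6Z/n$.

The retained cells form a packing. Those with a given type $s$ are consecutive and lie where $v(\cdot\,;s)$ is non-decreasing. They can therefore be merged into at most $2D$ blocks with no change in value. ∎

It remains to find the best grid packing without making too many queries.

*Proof of Theorem 4.1.* Building the grids takes time $O(KL\Lambda)$. Each class has $O(K)$ blocks, so $O(K^2)$ queries give the gain of every grid type on every block of its class.

When $k\log^3K<K$, we use underestimates of these gains instead. Put $\rho=L/(4kD)$, and fix a block $B$ of class $j$ made of $|B|$ cells. On the ordered list of the $n$ grid types of that class, $d(B;\cdot)$ is monotone with values in $[0,|B|\eta_j]$. Evaluate it at both ends of the list. If the two values differ by more than $\rho\eta_j$ and the list has an interior type, evaluate it at the middle type and recurse on both halves. Otherwise, assign the smaller end value to all interior types.

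Each gain is underestimated by at most $\rho\eta_j$. At each depth of the recursion at most $|B|/\rho$ lists are split. Since $\sum_B|B|=O(KD)$ in each class, the number of queries is
$$O\big(L(K+KD\rho^{-1}\log n)\big)=O(KL+kK\log^3K).$$
By (3), the packing of Lemma 4.5 is undervalued by at most $2kD\cdot\rho\cdot2Z/K=Z/n$.

Now form an acyclic graph with one row for each grid type, in decreasing order of $s$. A row of class $j$ has one node for each point of $Q_j$. In row $s$, each block is an edge whose weight is $s$ times its computed gain. Add edges of weight zero:

- from each node to the next node of its row;
- from each node to the same point in the next row of its class;
- from each point $x$ in the last row of a class to the first point $x'\ge x$ in the first row of every later class.

The block edges of a path form a grid packing, and every grid packing arises in this way. There are $O(K^2+KL^2)$ edges and $L=O(\Lambda)$, so a longest path can be found within the stated time. If $k<K$, we also record how many rows have supplied a block edge, and whether the current row has done so. This enforces the cardinality limit at a factor $O(k)$ in time.

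Convert the best packing into a chain by Lemma 4.3, and compute its prices with two queries per item. By Lemmas 3.3 and 4.5, its value is at least $\mathrm{OPT}_k-8Z/n$. Finally, $8Z/n\le\epsilon\max\{\mathrm{OPT}_k,1/H\}$. ∎

### 4.2 Weaker Assumptions

Property (A4) served only to give continuity at $0$ and a point $x_0$ with $v\le\delta$ on $[0,x_0]$. Any known modulus of continuity at $0$ will do, with $1/x_0$ in place of $\lambda$. For example, $v(q;0)\le\sqrt q$ gives additive error $\epsilon$ in time $O(\epsilon^{-2})$, although marginal values may be unbounded.

Given a suitable grid, the additive guarantee does not need concavity either.

**Proposition 4.6.** *Assume only (A1) and (A2). Suppose we are given $0=x_0<\dots<x_N=1$ such that $v(q;0)-v(x_j;0)\le1/n$ whenever $x_j\le q<x_{j+1}$. Then revenue $\mathrm{OPT}_k-2/n$ can be achieved with $O(nN)$ queries. The time is $O(nN)$ for $k=\infty$ and $O(knN)$ otherwise.*

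*Proof.* Take a positive chain. Rounding its types down to multiples of $1/n$ loses at most $\sum_i\Delta_i/n\le1/n$. Rounding its qualities down to the grid then loses at most $1/n$, by Lemma 3.2 and (A2).

Rounded chains correspond to monotone lattice paths starting at quality $0$. A step along row $s$ has weight $s\,(u(x_{j+1};s)-u(x_j;s))$, and a step to the next smaller $s$ has weight zero. Find a longest path, counting the rows used if $k$ is finite. ∎

In the certification market, increments of $v$ are at most those of the top consumer's value. If that value is continuous, its level sets supply such a grid with $N\le n$.

## 5 Lower Bounds

Our hard instances have $c=0$ and valuations that are non-decreasing in $q$. We first check that such instances can be realized in the market of Section 2, where single crossing is strict.

**Observation 5.1.** *Let $c=0$ and $0<\zeta<1$. Suppose $v$ satisfies (A1)–(A4) and is non-decreasing in $q$. Then $v^\zeta=(1-\zeta)v+\zeta q(1-s)$ satisfies (A1)–(A4) and arises from a certification market. For every $k$, the values of $\mathrm{OPT}_k$ under $v$ and $v^\zeta$ differ by at most $\zeta$.*

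*Proof.* Take $F$ and $G$ uniform on $[0,1]$, with
$$f(q;\phi)=(1-\zeta)v(q;1-\phi)+\zeta q(1+\phi)/2,\qquad g(q;\psi)=\zeta q(1-\psi)/2.$$
The value of a chain is linear in the valuation, and it lies in $[0,1]$ under both $v$ and $q(1-s)$. ∎

Here $F$, $G$ and $g$ do not depend on $v$. The bounds below therefore also apply to algorithms that query $f$, $g$, $F$ and $G$ separately.

### 5.1 Dependence on the Accuracy

**Theorem 5.2.** *Let $\epsilon\le2^{-12}$, $2\le H\le\lambda$ and $\kappa=\epsilon^{-1}\ln H$. A deterministic algorithm that always earns at least $\mathrm{OPT}_k-\epsilon\max\{\mathrm{OPT}_k,2/H\}$ makes $\Omega(\kappa\min\{k,\kappa\})$ queries. This holds even on markets with $\mathrm{OPT}_k\in[1/(2H),2/H]$.*

*Proof.* We start from an equal-revenue instance and hide small bumps along a diagonal that the algorithm has mostly ignored. Set
$$\sigma=\frac1H,\quad \mu=\ln H,\quad n=\Big\lfloor\frac{\kappa}{512}\Big\rfloor,\quad m=\min\Big\{k,\Big\lfloor\frac n2\Big\rfloor\Big\},\quad h=\frac{\mu}{2n},\quad A=\frac h{16m}.$$
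Then $n\ge5$, $256\epsilon\le h\le1$ and $mh\le\mu/4$.

*The instances.* Measure quality by $x(q)=\ln(1+(H-1)q)/\mu\in[0,1]$, and note that $x''=-\mu(x')^2$.

For $1\le i\le m$, let $\beta_i(x)=\sin^2(\pi(2m-1)x/2)$ on $[\frac{2i-2}{2m-1},\frac{2i}{2m-1}]\cap[0,1]$, and let it be zero elsewhere. It rises to $1$ at $x_i=\frac{2i-1}{2m-1}$. It is continuously differentiable, with $|\beta_i'|\le\pi m$ and, piecewise, $|\beta_i''|\le2\pi^2m^2$.

Divide $[\sigma,1]$ into $2n$ *rows*, each of length $h$ in the coordinate $\ln s$. Let $\tau_j$ be the tent function in that coordinate that equals $1$ at the center of row $j$ and vanishes outside the row. For a set $E$ of pairs $(i,j)$, define
$$v_E(q;s)=\min\{1,\sigma/s\}\Big(x(q)+A\sum_{(i,j)\in E}\beta_i(x(q))\,\tau_j(s)\Big),$$
where the first factor is $1$ at $s=0$. At any point at most one summand is non-zero. A query at that point *touches* the corresponding pair.

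*Validity.* Write $\partial v_E/\partial x=\min\{1,\sigma/s\}(1+\xi)$. The function $\xi$ is continuous and piecewise smooth, with
$$|\xi|\le\frac14,\qquad\Big|\frac{\partial\xi}{\partial\ln s}\Big|\le\frac12,\qquad\Big|\frac{\partial\xi}{\partial x}\Big|\le\frac{\pi^2mh}8\le\frac\mu2.$$
The first bound shows that $v_E$ increases in $q$. The first two show that $(1+\xi)/s$ decreases in $s$, which gives (A2). The second derivative in $q$ has the sign of $\partial\xi/\partial x-\mu(1+\xi)<0$, which gives (A3). Finally, $v_E(q;0)=x(q)\le\min\{1,Hq\}$ gives (A1) and (A4).

*Revenue.* We have $s\min\{1,\sigma/s\}\le\sigma$, and the total rise of the functions $\beta_i$ is $m$. Lemma 3.1 therefore gives
$$\mathrm{OPT}(v_\emptyset)\le\sigma,\qquad\mathrm{OPT}(v_E)\le\sigma(1+Am)\quad\text{for all }E.\tag{4}$$
A *diagonal* is a set $\{(i,j_i):1\le i\le m\}$ whose rows $j_1,\dots,j_m$ are consecutive and run in decreasing order of $s$. Suppose $E$ lies in a diagonal. The chain with $x(q_i)=x_i$ and with $s_i$ at the center of row $j_i$ shows that
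$$\mathrm{OPT}_k(v_E)\ge\sigma(1+A|E|).\tag{5}$$

*The adversary.* Let $\zeta=\epsilon\sigma/2$. Suppose the algorithm makes at most $nm/8$ queries on $v_\emptyset^\zeta$ and returns $M$. The first $n$ rows contain more than $n/2$ disjoint diagonals. One of these has a set $E_1$ of at least $3m/4$ untouched pairs. Choose $E_2$ in the last $n$ rows in the same way. The algorithm also returns $M$ on $v_{E_1}^\zeta$ and on $v_{E_2}^\zeta$.

A buyer's payment depends only on her own valuation, and $E_1$ and $E_2$ affect disjoint sets of types. Writing $\mathrm{Rev}_E$ for revenue under $v_E^\zeta$, we get from (4) that
$$\mathrm{Rev}_{E_1}(M)+\mathrm{Rev}_{E_2}(M)=\mathrm{Rev}_\emptyset(M)+\mathrm{Rev}_{E_1\cup E_2}(M)\le2\sigma+\sigma Am+2\zeta.$$
By (5), on one of the two instances $M$ falls short of $\mathrm{OPT}_k$ by at least
$$\sigma Am/4-2\zeta=\sigma h/64-\epsilon\sigma\ge3\epsilon\sigma.$$
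The three instances on which we ran the algorithm have $\mathrm{OPT}_k\in[\sigma/2,2\sigma]$. So the permitted loss is only $2\epsilon\sigma$, a contradiction. ∎

Taking $H=2$ gives $\Omega(\epsilon^{-1}\min\{k,\epsilon^{-1}\})$ queries for additive error $\epsilon$. Taking $k=\infty$ and general $H\le\lambda$ shows that the term $\epsilon^{-2}L_*^2$ in Corollary 4.2(b) is necessary.

### 5.2 Dependence on the Marginal Value

**Theorem 5.3.** *Let $\epsilon\le2^{-12}$ and $\ln\lambda\ge\epsilon^{-2}$. An algorithm, possibly randomized, that earns $\mathrm{OPT}-\epsilon$ with probability at least $2/3$ makes $\Omega(\epsilon^{-1}\log\log\lambda)$ queries in the worst case.*

*Proof.* We hide $n$ indices in the instance, and show that a good menu reveals at least half of them. Let $n=\lfloor1/(400\epsilon)\rfloor$, $m=\lfloor(\ln\lambda)^{1/4}\rfloor\ge64$ and $B=10m$.

Cut $[0,1]$ into $nm$ consecutive pieces, each $B$ times as long as the one before. Form $n$ groups of $m$ consecutive pieces, and choose one *special* piece in each group, independently and uniformly. Let $\Phi$ be continuous and linear on each piece, with $\Phi(0)=0$. It rises by $1/(nB)$ on each ordinary piece and by $1/n$ over each whole group.

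Every rise lies in $[1/(nB),1/n]$, so $\Phi$ is concave. Its initial slope is less than $B^{nm}\le e^{nm^2}\le\lambda$. Writing $y=1-s$, the valuation $v=\min\{\Phi(q),y\}$ satisfies (A1)–(A4). The chains with $\Phi(q_i)=1-s_i=i/N$ have values tending to $1/2$ as $N\to\infty$.

We run the algorithm on $v^\zeta$ with $\zeta=\epsilon$. Since $qy\le v$, we have $v-\epsilon\le v^\zeta\le v$. No buyer pays more than $y$, and a successful menu has
$$\mathbb E[\,y-\text{payment}\,]=\tfrac12-\mathrm{Rev}\le2\epsilon\le\frac1{200n}.\tag{6}$$

Let $y_i(\alpha)=(i-1+\alpha)/n$. Call group $i$ *served* if each of the ranges $[y_i(0.4),y_i(0.5)]$ and $[y_i(0.7),y_i(0.8)]$ contains a buyer $y$ who pays at least $y-0.1/n$. An unserved group contributes at least $1/(100n^2)$ to (6). So a successful menu serves at least half the groups.

Suppose group $i$ is served, and let $q^*$ be the largest quality on the menu priced at most $y_i(0.5)$. The first buyer's purchase shows that $\Phi(q^*)\ge y_i(0.3)$. The second buyer, $y'$, has utility at most $0.1/n$. Hence $\min\{\Phi(q^*),y'\}\le y_i(0.6)+\epsilon<y_i(0.7)$, and so $\Phi(q^*)<y_i(0.7)$. Outside the special piece of group $i$, the function $\Phi$ is at most $y_i(0.1)$ or at least $y_i(0.9)$. Thus $q^*$, which depends only on the menu and on $i$, lies in the special piece.

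It follows that a fixed menu succeeds with probability at most $2^nm^{-n/2}\le m^{-n/3}$. A query has at most three possible answers, according as its piece precedes, equals or follows the special piece of its group. For fixed random bits, an algorithm making $T$ queries therefore has at most $3^T$ possible outputs. Hence $3^Tm^{-n/3}\ge2/3$, and $T=\Omega(n\log m)$. ∎

**Corollary 5.4.** *For $\epsilon\le2^{-12}$ and $\lambda\ge4$, the deterministic query complexity of earning $\mathrm{OPT}-\epsilon$ is $\Theta(\epsilon^{-2}+\epsilon^{-1}\log\log\lambda)$.*

*Proof.* Combine Corollary 4.2(a) with Theorems 5.2 and 5.3. When $\ln\lambda<\epsilon^{-2}$, the second term is $O(\epsilon^{-2})$ and Theorem 5.2 suffices. ∎

## 6 The Cost of a Short Menu

We finish by comparing $\mathrm{OPT}_k$ with $\mathrm{OPT}$. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$. For $z>0$, define
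$$U_z(t)=\sum_{j\ge0}z^j\Pr[\xi_1+\dots+\xi_j\le t].$$
This function vanishes for $t<0$. On $[0,\infty)$ it is finite, continuous and strictly increasing, with $U_z(0)=1$. Conditioning on $\xi_1$ gives
$$U_z(t)=1+z\int_{t-1}^tU_z(x)\,dx\qquad(t\ge0).\tag{7}$$

**Theorem 6.1.** *Assume (A1) and (A2). For every integer $k\ge1$ and every $z>0$,*
$$\mathrm{OPT}\le z\,\mathrm{OPT}_k+\frac1{U_z(k)}.$$
*For every $k$ and $z$, equality holds for some instance satisfying (A1)–(A4), and certification markets come arbitrarily close to equality.*

*Proof.* Write $U=U_z$ and $r=1/U(k)$. For a finite set $Y\subset[0,1]$, let $\lfloor x\rfloor_Y$ be the largest element of $Y\cup\{0\}$ that is at most $x$. For $\tau$ uniform on $(0,1)$, define the random thresholds
$$Y_\tau=\{rU(\tau),\,rU(\tau+1),\dots,\,rU(\tau+k-1)\}.$$
Any $x\in[r,1]$ equals $rU(t)$ for some $t\in[0,k]$. The largest point of $\tau+\mathbb Z$ that is at most $t$ is uniform on $(t-1,t]$. So (7) gives
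$$x=z\,\mathbb E_\tau\lfloor x\rfloor_{Y_\tau}+r\qquad(r\le x\le1).\tag{8}$$
For $x<r$, the left side is trivially at most the right.

*The inequality.* Take a positive chain $C$. Let $X$ equal $t_i$ with probability $s_i-s_{i+1}$, and $0$ otherwise, so that $R(C)=\mathbb EX$. Given a set $Y$ of $k$ thresholds, keep for each threshold the first index at which $t_i$ reaches it, if there is one.

The kept indices $i_1<i_2<\dots$ form a chain of length at most $k$. By (A2), its $j$th increment is at least $t_{i_j}-t_{i_{j-1}}$, where $t_{i_0}=0$. Its value is therefore at least the expectation of $X$ rounded down to the kept net prices, which is at least $\mathbb E\lfloor X\rfloor_Y$. Taking $Y=Y_\tau$ and using (8) gives $R(C)\le z\,\mathrm{OPT}_k+r$. Now apply Lemma 3.3.

*The extremal instance.* Put $V(t)=U(k-t)$. Let $X$ take values in $[r,1]$, with
$$\Pr[X\ge rU(t)]=rV(t)\qquad(0\le t\le k).$$
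Let $\chi(s)=\max\{y\in[0,1]:\Pr[X\ge y]\ge s\}$. Take $c=0$ and $v(q;s)=\min\{q,\chi(s)\}$, which satisfies (A1)–(A4). The chains with $q_i=i/N$ and $s_i=\Pr[X\ge q_i]$ show that $\mathrm{OPT}\ge\mathbb EX$.

For any chain of length at most $k$, put $y_i=\min\{q_i,\chi(s_i)\}$ and $y_0=0$. The $y_i$ are non-decreasing, with $\Delta_i\le y_i-y_{i-1}$ and $s_i\le\Pr[X\ge y_i]$. Hence
$$\mathrm{OPT}_k\le\sup_{|Y|\le k}\mathbb E\lfloor X\rfloor_Y.$$
We claim that every $Y_\tau$ attains this supremum. Then (8) gives $z\,\mathrm{OPT}_k+r\le\mathbb EX\le\mathrm{OPT}$, as required. Observation 5.1 supplies the markets.

*Proof of the claim.* Since $X\ge r$, we may assume that the thresholds are $rU(a_i)$ with $0\le a_1\le\dots\le a_k\le k$. With $a_0=-1$,
$$\mathbb E\lfloor X\rfloor_Y=r^2\sum_{i=1}^k\int_{(a_{i-1},a_i]}V(a_i)\,dU(x).$$
Here $dU$ consists of a unit atom at $0$ and a locally bounded density. For $t\in[0,k]$, define
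$$\Gamma(t)=\int_{(t-1,t]}\big(V(t)-V(x+1)\big)\,dU(x).$$
This function is continuous, because the atom contributes $(V(t)-V(1))\mathbf 1\{t<1\}$. At non-integer $t$, (7) gives $U'(t)=z(U(t)-U(t-1))$ and $V'(t)=-z(V(t)-V(t+1))$. Therefore
$$\Gamma'(t)=V'(t)\big(U(t)-U(t-1)\big)+U'(t)\big(V(t)-V(t+1)\big)=0,$$
and $\Gamma$ is constant.

The integrand $V(t)-V(x+1)$ is non-negative for $x>t-1$ and non-positive for $x\le t-1$. So its integral over any interval $(a,t]$ is at most $\Gamma$. Summing over the intervals $(a_{i-1},a_i]$ gives
$$\mathbb E\lfloor X\rfloor_Y\le r^2\Big(k\Gamma+\int_{[0,k]}V(x+1)\,dU(x)\Big).$$
Equality holds when $a_i=\tau+i-1$, because $dU$ vanishes below $0$ and $V(x+1)$ vanishes for $x>k-1$. This proves the claim. ∎

**Corollary 6.2.** *The supremum of $\mathrm{OPT}-\mathrm{OPT}_k$ over certification markets is $1/U_1(k)$, which lies in $[\frac1{2k+2},\frac1{2k})$. For $k=1,2,3$ it equals*
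$$\frac1e,\qquad\frac1{e^2-e},\qquad\frac1{e^3-2e^2+e/2}.$$
*Moreover, if $\mathrm{OPT}>0$, then $O(\epsilon^{-1}\log(2/\mathrm{OPT}))$ certificates suffice to earn $(1-\epsilon)\mathrm{OPT}$.*

*Proof.* Take $z=1$ in Theorem 6.1. The listed values come from solving (7) on successive unit intervals. Let $N$ be the first index with $\xi_1+\dots+\xi_N>k$. Then $U_1(k)=\mathbb EN$, and Wald's identity gives $2k<\mathbb EN\le2k+2$.

For $z>1$, Jensen's inequality gives
$$U_z(k)=\frac{\mathbb Ez^N-1}{z-1}\ge\frac{z^{2k}-1}{z-1}.$$
Take $z=1+\epsilon/2$ and the least $k$ with $z^{2k}\ge1+1/\mathrm{OPT}$. Then $1/U_z(k)\le\epsilon\,\mathrm{OPT}/2$, so Theorem 6.1 gives $\mathrm{OPT}_k>(1-\epsilon)\mathrm{OPT}$. ∎

## References

- D. Bergemann and K. Schlag (2008). Pricing without priors. *Journal of the European Economic Association* 6.
- D. Bergemann, E. Yeh and J. Zhang (2021). Nonlinear pricing with finite information. *Games and Economic Behavior* 130.
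- H. Chade, V. Marone, A. Starc and J. Swinkels (2026). Multidimensional screening for quality with an application to health insurance. Cowles Foundation Discussion Paper 2541.
- A. Haupt, N. Immorlica and B. Lucier (2023). Certification design for a competitive market. arXiv:2301.13449.
- Y. Liu, M. Ma and M. Xiao (2026). Two-sided screening in quality-differentiated markets. arXiv:2611.06097.
- X. Mao and A. Rubinstein (2026). Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time. arXiv:2603.29702.
- E. Maskin and J. Riley (1984). Monopoly with incomplete information. *RAND Journal of Economics* 15.
- M. Mussa and S. Rosen (1978). Monopoly and product quality. *Journal of Economic Theory* 18.
- J. Traub, G. Wasilkowski and H. Woźniakowski (1988). *Information-Based Complexity*. Academic Press.
- R. Wilson (1993). *Nonlinear Pricing*. Oxford University Press.
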